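\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\en}[1]{[\![#1]\!]}

\title{A Short Proof of the Uniform Spatial Schauder Estimate for Backward Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Tang, and Ye recently obtained a spatial Schauder estimate, uniform in $(\omega,t)$, for super-parabolic backward stochastic partial differential equations with random coefficients. We give a short proof under the same hypotheses. We follow four stochastic characteristics for one short time step and take a third difference. The martingale integrand cancels exactly along each characteristic, so the estimate needs no frequency decomposition, conditional energy norm, or commutator bound. The accompanying estimate for the martingale integrand then follows from the scalar It\^o formula.
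\end{abstract}
\noindent\textbf{Keywords:} backward stochastic partial differential equation, Schauder estimate, stochastic characteristics, It\^o--Wentzell formula, finite differences.

\section{Introduction}\label{sec:intro}
This paper concerns the linear backward stochastic partial differential equation (BSPDE)
\begin{equation}\label{eq:full}
\left\{
\begin{aligned}
&-du=\bigl[a:D^2u+\sigma:Dv+b\cdot Du+cu+\gamma\cdot v+f\bigr]dt-v\cdot dW_t,\\
&u(T)=g,
\end{aligned}
\right.
\end{equation}
posed on $[0,T]\times\T^n$, where $\T^n:=(\R/2\pi\mathbb Z)^n$. The unknown is an adapted pair $(u,v)$ with values in $\R\times\R^m$, and $W$ is a Brownian motion in $\R^m$. Repeated indices are summed, with $a:D^2u=a^{ij}\partial_{ij}u$ and $\sigma:Dv=\sigma^{ik}\partial_iv^k$. The coefficients and the forcing may depend on $(\omega,t,x)$, and $g$ on $(\omega,x)$.

Equations of this type occur as adjoint equations in stochastic control~\cite{Zhou1993}, as linearizations of stochastic Hamilton--Jacobi--Bellman equations~\cite{Peng1992}, and in mean field games with common noise~\cite{CDLL2019}. Their Sobolev theory can be found in~\cite{DuMeng2010,DuQiuTang2012}. In H\"older spaces, Tang and Wei~\cite{TangWei2016} proved estimates for moments of the solution. Bounds that are uniform in $(\omega,t)$ were obtained for mean field game models in~\cite{CDLL2019,CMY2025,DelarueMou2025}.

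For the general equation~\eqref{eq:full}, Li, Tang, and Ye~\cite{LTY2026} proved
\[
\|u\|_{L^\infty_{\omega,t}C_x^{2+\alpha}}
\le C\bigl(\|f\|_{L^\infty_{\omega,t}C_x^\alpha}+\|g\|_{L^\infty_\omega C_x^{2+\alpha}}\bigr)
\]
when $a,b,c$ are $C^\alpha$ and $\sigma,\gamma$ are $C^{1+\alpha}$ in space. They also showed that the exponent $1+\alpha$ cannot be lowered. Theirs is the only proof we know. It freezes $a$ and $\sigma$ in each Littlewood--Paley block, which leaves errors containing the possibly unbounded field $v$. These errors are controlled by weighted conditional energy norms, their behavior under random shifts, localized heat-kernel bounds, and commutator estimates. The resulting inequalities for $u$ and $v$ are then closed together. Tang and Ye~\cite{TangYe2026} treat forward equations by a related frequency method.

Our proof does not freeze $\sigma$ or $\gamma$ in the equation. We freeze only the effective diffusion $a-\frac12\sigma\sigma^\top$, which produces an error free of $v$. Along the characteristics driven by the true $\sigma$, with an exponential weight driven by the true $\gamma$, the field $v$ disappears from the drift. We then compare these characteristics with frozen ones by Taylor's formula. At spatial scale $r$, the leading correction has size $r^2$, which is too large. It is, however, affine in the starting point, so a third difference removes it. The remainder has size $r^{2+\alpha}$, as required. This is the whole argument for $u$, and it occupies Section~\ref{sec:step}.

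The ingredients have earlier sources. Representations of BSPDEs along characteristics go back to Peng~\cite{Peng1992} and Ma and Yong~\cite{MaYong1997}. Tang~\cite{Tang2005} and Xiong, Xu, Xu, and Yang~\cite{XXXY2026} obtain regularity from them by differentiating the stochastic flow, which requires smoother coefficients than we have. Comparison with a frozen Gaussian process over a short step was used to study densities by Fournier and Printems~\cite{FP2010}, and was combined with higher-order differences by Debussche and Romito~\cite{DR2014,Romito2018}. Gaining a small factor from the ratio of two scales, and then absorbing, is the mechanism of the proofs of the deterministic Schauder estimates by Trudinger~\cite{Trudinger1986} and Safonov (see~\cite{Krylov1996}). From~\cite{LTY2026} we take the statements, the mollification step, and, for the estimate of $v$ only, the scale-dependent energy and the quadratic inequality that bounds it. No result of~\cite{LTY2026} is used.

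Section~\ref{sec:main} contains the statements and the plan of the proof, and Section~\ref{sec:aux} collects standard tools. For smooth equations, we estimate $u$ in Section~\ref{sec:step} and $v$ in Section~\ref{sec:v}. Section~\ref{sec:closure} removes the smoothness assumption. The appendix derives the periodic Sobolev theory from an abstract theorem of Du and Meng.

\section{Main results and proof strategy}\label{sec:main}
\subsection{Functional setting and main theorem}
Let $0<\alpha<1$, let $(\F_t)$ be the augmented natural filtration of $W$, and write $\E_\tau:=\E[\,\cdot\mid\F_\tau]$. The fields $a=a^\top,b,c,\sigma,\gamma,f$ are jointly measurable for the predictable $\sigma$-algebra and the Borel sets of $\T^n$, and $g$ is $\F_T\otimes\mathcal B(\T^n)$-measurable. We identify functions on $\T^n$ with periodic functions on $\R^n$. The symbols $C_x^\beta$ and $H_x^\nu$ denote the H\"older and Sobolev spaces on $\T^n$, and $[\,\cdot\,]_\alpha$ is the H\"older seminorm. Subscripts indicate the variables of mixed norms. For example, $\|u\|_{L^\infty_{\omega,t}C_x^\beta}$ is the essential supremum of $\|u(\omega,t,\cdot)\|_{C^\beta}$.

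\begin{definition}\label{def:solution}
A \emph{Sobolev strong solution} of~\eqref{eq:full} is a pair consisting of an adapted field $u\in L^2_\omega C_tH_x^1\cap L^2_{\omega,t}H_x^2$ and a predictable field $v\in L^2_{\omega,t}H_x^1$ such that, almost surely, the integral of~\eqref{eq:full} over $[t,T]$ holds as an identity in $L^2(\T^n)$ for every $t$.
\end{definition}

\begin{assumption}\label{ass:coeff}
For some constants $K<\infty$ and $\lambda>0$ and almost every $(\omega,t)$,
\[
\|a\|_{C^\alpha}+\|b\|_{C^\alpha}+\|c\|_{C^\alpha}+\|\sigma\|_{C^{1+\alpha}}+\|\gamma\|_{C^{1+\alpha}}\le K,
\qquad A:=a-\tfrac12\sigma\sigma^\top\ge\lambda I.
\]
\end{assumption}

After a change on a null set, we may suppose that all bounds on the coefficients and data hold for every $(\omega,t)$. The letter $C$ denotes constants depending only on $n,m,\alpha,T,\lambda,K$ and the cutoff $\chi$ below. Any further dependence is shown by a subscript. We put
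\[
N:=\|f\|_{L^\infty_{\omega,t}C_x^\alpha}+\|g\|_{L^\infty_\omega C_x^{2+\alpha}}.
\]

\begin{theorem}[{\cite[Theorem~2.3]{LTY2026}}]\label{thm:u}
Suppose that Assumption~\ref{ass:coeff} holds and $N<\infty$. Then~\eqref{eq:full} has exactly one Sobolev strong solution $(u,v)$, and
\[
\|u\|_{L^\infty_{\omega,t}C_x^{2+\alpha}}\le CN.
\]
\end{theorem}

\subsection{Conditional energy of the martingale integrand}
The notation of this subsection is not needed for Theorem~\ref{thm:u}. Let $\chi$ be a smooth radial function with $\chi=1$ on $\{|\xi|\le1\}$ and $\chi=0$ on $\{|\xi|\ge2\}$, and put $r_j:=2^{-j}$. Let $\Delta_0$ and $\Delta_j$, $j\ge1$, be the Fourier multipliers with symbols $\chi(\xi)$ and $\chi(r_j\xi)-\chi(2r_j\xi)$. For a predictable field $q$ that is continuous in $x$, set
\begin{equation}\label{eq:energy}
\en{q}_r:=\sup_{x,\tau}\left\|\E_\tau\int_\tau^{(\tau+r^2)\wedge T}|q(s,x)|^2\,ds\right\|_{L^\infty_\omega}^{1/2},
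\end{equation}
where $x\in\T^n$ and $\tau\le T$ is a stopping time.

\begin{theorem}\label{thm:v}
The solution in Theorem~\ref{thm:u} satisfies
\[
\sup_{j\ge0}r_j^{-2-\alpha}\en{\Delta_jv}_{r_j}\le CN.
\]
\end{theorem}

The norm $\|v\|_{\mathcal E}$ of~\cite{LTY2026} is obtained from the left-hand side by averaging $|\Delta_jv(s,\cdot)|^2$ against a probability density centered at $x$, instead of evaluating it at $x$. By Fubini's theorem, it is no larger than the left-hand side. Hence Theorem~\ref{thm:v} contains~\cite[Theorem~2.9]{LTY2026}.

\subsection{Proof strategy}
Write $\delta_hw(x):=w(x+h)-w(x)$. Then
\begin{equation}\label{eq:mu}
\delta_h^3w(x)=\sum_{j=0}^3\mu_jw(x+jh),\qquad
(\mu_0,\mu_1,\mu_2,\mu_3):=(-1,3,-3,1).
\end{equation}
Since $\sum_j\mu_j=\sum_jj\mu_j=0$, these weights annihilate every expression that is affine in $j$.

Let $r=|h|$, and let $L$ be large. We compare $\delta_h^3u(t,x)$ with a Gaussian average of $\delta_h^3u(t+L^2r^2,\cdot)$. The error is of order $r^{2+\alpha}$ and involves only the data and the $C^2$ norm of $u$. The Gaussian has width at least of order $Lr$, so the average is at most $CL^{\alpha-1}r^{2+\alpha}$ times the $C^{2+\alpha}$ norm of $u$. For large $L$ this term can be absorbed, and Theorem~\ref{thm:u} follows by interpolation. Theorem~\ref{thm:v} is deduced afterwards.

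\section{Auxiliary lemmas}\label{sec:aux}
\subsection{H\"older norms and Gaussian smoothing}
We use two classical facts about $w\in C^{2+\alpha}(\T^n)$. The first is the description of the H\"older norm by differences~\cite[Sections~2.5.7 and~2.5.12]{Triebel1983}:
\begin{equation}\label{eq:zygmund}
C^{-1}\|w\|_{C^{2+\alpha}}\le\|w\|_\infty+\sup_{0<|h|\le1}|h|^{-2-\alpha}\|\delta_h^3w\|_\infty\le C\|w\|_{C^{2+\alpha}}.
\end{equation}
The second follows from the compactness of the embedding $C^{2+\alpha}(\T^n)\subset C^2(\T^n)$: for every $\varepsilon>0$,
\begin{equation}\label{eq:interpolation}
\|w\|_{C^2}\le\varepsilon\|w\|_{C^{2+\alpha}}+C_\varepsilon\|w\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $G$ be a centered Gaussian vector in $\R^n$ with covariance at least $\rho^2I$, where $\rho>0$. For $w\in C^{2+\alpha}(\T^n)$ and $y,h\in\R^n$,
\[
|\E\,\delta_h^3w(y+G)|\le C|h|^3\rho^{\alpha-1}[D^2w]_\alpha.
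\]
\end{lemma}
\begin{proof}
In law, $G$ is the sum of two independent Gaussian vectors, one of which has covariance $\rho^2I$. Let $\varphi_\rho$ be the density of that one. The left-hand side is then at most $\|\delta_h^3(\varphi_\rho*w)\|_\infty\le C|h|^3\|D^3(\varphi_\rho*w)\|_\infty$. Since $D\varphi_\rho$ has integral zero,
\[
|D^3(\varphi_\rho*w)(y)|\le\int_{\R^n}|D\varphi_\rho(z)|\,|D^2w(y-z)-D^2w(y)|\,dz\le C\rho^{\alpha-1}[D^2w]_\alpha.\qedhere
\]
\end{proof}

\subsection{Sobolev solutions}
The next lemma is the usual $L^2$ theory. We verify its periodic form in Appendix~\ref{app:sobolev}.

\begin{lemma}\label{lem:sobolev}
Let Assumption~\ref{ass:coeff} hold and let $\nu=1$. For $f\in L^2_{\omega,t}H_x^{\nu-1}$ and $g\in L^2_\omega H_x^\nu$, equation~\eqref{eq:full} has a unique Sobolev strong solution. The paths of $u$ are continuous in $H_x^\nu$, and for each $t\in[0,T]$,
\begin{equation}\label{eq:sobolev}
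\|u_t\|_{H^\nu}^2+\E_t\int_t^T\bigl(\|u_s\|_{H^{\nu+1}}^2+\|v_s\|_{H^\nu}^2\bigr)ds
\le C\,\E_t\left[\|g\|_{H^\nu}^2+\int_t^T\|f_s\|_{H^{\nu-1}}^2\,ds\right].
\end{equation}
If every spatial derivative of the coefficients is bounded, the same holds for all odd $\nu\ge1$, with a constant that also depends on $\nu$ and on these bounds.
\end{lemma}

Sections~\ref{sec:step} and~\ref{sec:v} are written under the following qualitative hypothesis. The constants there do not depend on the bounds it provides.

\begin{assumption}\label{ass:smooth}
Assumption~\ref{ass:coeff} holds, and every spatial derivative of order $\ge0$ of $a,b,c,\sigma,\gamma,f,g$ is bounded uniformly in $(\omega,t,x)$.
\end{assumption}

In this case Lemma~\ref{lem:sobolev} and Sobolev embedding show that, for every $l$, the paths of $u$ are continuous in $C_x^l$ and
\begin{equation}\label{eq:finite}
\|u\|_{L^\infty_{\omega,t}C_x^l}+\sup_\tau\left\|\E_\tau\int_\tau^T\|v_s\|_{C^l}^2\,ds\right\|_{L^\infty_\omega}<\infty.
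\end{equation}
Stopping times are allowed here because $t\mapsto\E_t\int_t^T\|v_s\|_{C^l}^2\,ds$ has a continuous version. In particular,
\[
U:=\|u\|_{L^\infty_{\omega,t}C_x^{2+\alpha}}
\qquad\text{and}\qquad
M:=N+\|u\|_{L^\infty_{\omega,t}C_x^2}
\]
are finite. By path continuity, almost surely $\|u_t\|_{C^{2+\alpha}}\le U$ and $\|u_t\|_{C^2}\le M$ for all $t$.

\section{The Schauder estimate for smooth equations}\label{sec:step}
Assumption~\ref{ass:smooth} is in force throughout this section.

\subsection{Representation along characteristics}
Enlarge the probability space to carry an $n$-dimensional Brownian motion $B$ independent of $\F_T$. Stochastic integrals are taken in the filtration of $(W,B)$, while $\E_t$ still denotes conditioning on $\F_t$. Fix $t\in[0,T]$ and a freezing point $x\in\R^n$, and put
\[
G_s:=\int_t^s\sqrt{2A(\ell,x)}\,dB_\ell.
\]
For a starting point $y\in\R^n$, define $(X,Z)$ on $[t,T]$ by
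\begin{equation}\label{eq:characteristic}
X_s=y+\int_t^s\sigma(\ell,X_\ell)\,dW_\ell+G_s,
\qquad
Z_s=\int_t^s\gamma(\ell,X_\ell)\cdot dW_\ell.
\end{equation}
The first equation has a unique solution because $\sigma$ is Lipschitz. Since $\gamma$ is bounded,
\begin{equation}\label{eq:exponential}
\E_t\sup_{t\le s\le T}e^{p|Z_s|}\le C_p\qquad\text{for every }p<\infty.
\end{equation}

\begin{lemma}\label{lem:representation}
For $t\le t'\le T$,
\begin{equation}\label{eq:representation}
u(t,y)=\E_t\left[e^{Z_{t'}}u(t',X_{t'})+\int_t^{t'}e^{Z_s}F(s,X_s)\,ds\right],
\end{equation}
where
\[
F(s,\cdot):=\bigl(A(s,\cdot)-A(s,x)\bigr):D^2u+(b-\sigma\gamma)\cdot Du+\bigl(c-\tfrac12|\gamma|^2\bigr)u+f.
\]
Moreover, for all $z\in\R^n$,
\begin{equation}\label{eq:source}
|F(s,z)|\le CM,\qquad |F(s,z)-F(s,x)|\le CM|z-x|^\alpha.
\end{equation}
\end{lemma}
\begin{proof}
Denote the bracket in~\eqref{eq:full} by $\mathcal D$. The It\^o--Wentzell formula~\cite{Krylov2011} reads
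\[
\begin{aligned}
d\,u(s,X_s)={}&\Bigl[-\mathcal D+\bigl(\tfrac12\sigma\sigma^\top+A(s,x)\bigr):D^2u+\sigma:Dv\Bigr]ds\\
&+(v+\sigma^\top Du)\cdot dW_s+Du\cdot dG_s,
\end{aligned}
\]
where every field other than $A(s,x)$ is evaluated at $(s,X_s)$. In the present smooth periodic setting, it also follows by applying the product rule to $\widehat u(s,\xi)e^{i\xi\cdot X_s}$ and summing over $\xi\in\mathbb Z^n$. The term $\sigma:Dv$ cancels, and the drift equals
\[
-\bigl(A-A(s,x)\bigr):D^2u-b\cdot Du-cu-\gamma\cdot v-f.
\]
Next, $de^{Z_s}=e^{Z_s}(\gamma\cdot dW_s+\frac12|\gamma|^2ds)$. The drift of $e^{Z_s}u(s,X_s)$ is therefore $e^{Z_s}$ times the sum of the last display and
\[
\tfrac12|\gamma|^2u+\gamma\cdot(v+\sigma^\top Du).
\]
Now $\gamma\cdot v$ cancels too, and the drift is $-e^{Z_s}F(s,X_s)$. Thus $e^{Z_s}u(s,X_s)+\int_t^se^{Z_\ell}F(\ell,X_\ell)\,d\ell$ is a local martingale. Since $u$ and $F$ are bounded, it is a martingale by~\eqref{eq:exponential}. This gives~\eqref{eq:representation}.

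The first term of $F(s,z)$ vanishes at $z=x$ and is bounded by $CM\min\{1,|z-x|^\alpha\}$. The other terms have $C^\alpha$ norm at most $CM$. This gives~\eqref{eq:source}.
\end{proof}

\subsection{Third differences over one time step}
\begin{proposition}\label{prop:step}
Let $L\ge1$. For $t\in[0,T]$, $x\in\R^n$, and $0<|h|\le1$, almost surely
\begin{equation}\label{eq:step}
|\delta_h^3u(t,x)|\le\bigl(CL^{\alpha-1}U+C_LM\bigr)|h|^{2+\alpha},
\end{equation}
where $C$ does not depend on $L$.
\end{proposition}
\begin{proof}
Put $r:=|h|$ and $t':=(t+L^2r^2)\wedge T$. For a random variable $\zeta$ and a number $\rho\ge0$, write $\zeta=O(\rho)$ if
\[
(\E_t|\zeta|^p)^{1/p}\le C_{p,L}\,\rho\quad\text{a.s., for every }p\in[2,\infty).
\]
For a process, this is required uniformly in $s\in[t,t']$. By H\"older's inequality, $O(\rho)O(\rho')=O(\rho\rho')$ and $|O(\rho)|^\beta=O(\rho^\beta)$ for $\beta>0$. Since $t'-t\le L^2r^2$, the conditional Burkholder--Davis--Gundy and Jensen inequalities give
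\begin{equation}\label{eq:rules}
\int_t^sO(\rho)\,dW_\ell=O(r\rho),\qquad\int_t^sO(\rho)\,d\ell=O(r^2\rho),
\end{equation}
and the first rule holds for $B$ as well.

\smallskip\noindent\emph{Step 1: Expansion of the characteristics.}
For $j=0,1,2,3$, let $Y^j=(X^j,Z^j)$ solve~\eqref{eq:characteristic} with $y=x+jh$. All four use the same freezing point $x$, and hence the same $G$ and $F$. Define their frozen counterparts by
\[
\bar X_s:=x+\int_t^s\sigma(\ell,x)\,dW_\ell+G_s,\qquad
\bar Z_s:=\int_t^s\gamma(\ell,x)\cdot dW_\ell,\qquad
\bar Y^j:=(\bar X+jh,\bar Z).
\]
Let $\theta$ be the $(n+1)\times m$ matrix obtained by appending the row $\gamma^\top$ to $\sigma$. Then
\begin{equation}\label{eq:R}
R^j_s:=Y^j_s-\bar Y^j_s=\int_t^s\bigl[\theta(\ell,X^j_\ell)-\theta(\ell,x)\bigr]dW_\ell.
\end{equation}
We apply~\eqref{eq:rules} three times. First, the coefficients are bounded, so
\begin{equation}\label{eq:first}
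Y^j-(x,0)=O(r),\qquad\bar Y^j-(x,0)=O(r).
\end{equation}
Second, $\theta$ is Lipschitz, so the integrand in~\eqref{eq:R} is $O(r)$ and
\begin{equation}\label{eq:second}
R^j=O(r^2).
\end{equation}
Third, $\theta$ is $C^{1+\alpha}$. Taylor's formula, \eqref{eq:first}, and~\eqref{eq:second} give
\[
\begin{aligned}
\theta(\ell,X^j_\ell)-\theta(\ell,x)
&=D\theta(\ell,x)(X^j_\ell-x)+O(r^{1+\alpha})\\
&=D\theta(\ell,x)(\bar X_\ell-x+jh)+O(r^{1+\alpha}).
\end{aligned}
\]
The leading term is affine in $j$. It is annihilated by the weights~\eqref{eq:mu}, so
\begin{equation}\label{eq:third}
\sum_j\mu_jR^j=O(r^{2+\alpha}).
\end{equation}

\smallskip\noindent\emph{Step 2: The source term.}
By~\eqref{eq:exponential}, \eqref{eq:source}, and~\eqref{eq:first},
\[
e^{Z^j_s}F(s,X^j_s)-F(s,x)
=e^{Z^j_s}\bigl[F(s,X^j_s)-F(s,x)\bigr]+(e^{Z^j_s}-1)F(s,x)=O(Mr^\alpha).
\]
Since $F(s,x)$ does not depend on $j$,
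\begin{equation}\label{eq:source-difference}
\sum_j\mu_j\int_t^{t'}e^{Z^j_s}F(s,X^j_s)\,ds=O(Mr^{2+\alpha}).
\end{equation}

\smallskip\noindent\emph{Step 3: The endpoint term.}
In this step all processes are evaluated at $t'$. Put $w:=u(t',\cdot)$ and $\Phi(y,z):=e^zw(y)$. The first and second derivatives of $\Phi$ are bounded by $CMe^z$. On the triangle with vertices $(x,0)$, $Y^j$, $\bar Y^j$, they are therefore bounded by $CMe^{|Z^j|+|\bar Z|}$. This quantity is $O(M)$, since $\bar Z$ also satisfies~\eqref{eq:exponential}. The triangle has diameter $O(r)$ by~\eqref{eq:first}. Hence, by~\eqref{eq:second},
\[
\Phi(Y^j)-\Phi(\bar Y^j)=\int_0^1D\Phi(\bar Y^j+\eta R^j)\cdot R^j\,d\eta=D\Phi(x,0)\cdot R^j+O(Mr^3).
\]
The vector $D\Phi(x,0)$ is bounded by $CM$ and is the same for all $j$. Summing with the weights $\mu_j$ and using~\eqref{eq:third}, we obtain
\begin{equation}\label{eq:endpoint}
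\sum_j\mu_j\Phi(Y^j)=e^{\bar Z}\delta_h^3w(\bar X)+O(Mr^{2+\alpha})=\delta_h^3w(\bar X)+O(Mr^{2+\alpha}).
\end{equation}
The last equality uses $e^{\bar Z}-1=O(r)$ and $\|\delta_h^3w\|_\infty\le CMr^2$.

\smallskip\noindent\emph{Step 4: Gaussian smoothing.}
Apply~\eqref{eq:representation} at the four points $x+jh$ and sum with the weights $\mu_j$. By~\eqref{eq:source-difference} and~\eqref{eq:endpoint},
\[
\bigl|\delta_h^3u(t,x)-\E_t\,\delta_h^3w(\bar X_{t'})\bigr|\le C_LMr^{2+\alpha}.
\]
If $t'=T$, then $w=g$, and~\eqref{eq:zygmund} gives $\|\delta_h^3w\|_\infty\le CMr^{2+\alpha}$. Otherwise $t'-t=L^2r^2$, and we condition on $\F_T$. Both $w$ and $\bar X_{t'}-G_{t'}$ are $\F_T$-measurable. Since $B$ is independent of $\F_T$, the vector $G_{t'}$ is conditionally centered Gaussian with covariance
\[
2\int_t^{t'}A(\ell,x)\,d\ell\ge2\lambda L^2r^2I.
\]
Lemma~\ref{lem:gauss} yields
\[
\bigl|\E\bigl[\delta_h^3w(\bar X_{t'})\mid\F_T\bigr]\bigr|\le Cr^3(Lr)^{\alpha-1}U=CL^{\alpha-1}Ur^{2+\alpha}.
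\]
In both cases~\eqref{eq:step} follows.
\end{proof}

\subsection{The a priori estimate}
\begin{proposition}\label{prop:u}
Under Assumption~\ref{ass:smooth}, $U\le CN$.
\end{proposition}
\begin{proof}
By continuity, \eqref{eq:step} holds almost surely for all $(t,x,h)$ at once. Then~\eqref{eq:zygmund} gives
\[
U\le CL^{\alpha-1}U+C_LM.
\]
Fix $L$ so that $CL^{\alpha-1}\le\frac12$. Since $U$ is finite, we obtain $U\le CM$. Estimate~\eqref{eq:sobolev} with $\nu=1$ gives $\|u_t\|_{L^2}\le CN$, so~\eqref{eq:interpolation} gives $M\le\varepsilon U+C_\varepsilon N$. A small choice of $\varepsilon$ completes the proof.
\end{proof}

\begin{remark}
The H\"older continuity of $D\sigma$ and $D\gamma$ enters the estimate for $u$ only through~\eqref{eq:third}. The stochastic integral in~\eqref{eq:R} contributes one power of $r$, and the Taylor remainder must supply the other $1+\alpha$. This explains the threshold shown to be sharp in~\cite[Section~7]{LTY2026}.
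\end{remark}

\section{The conditional energy estimate for smooth equations}\label{sec:v}
We keep Assumption~\ref{ass:smooth}. This section is needed only for Theorem~\ref{thm:v}.

For $j\ge1$, the operator $\Delta_j$ is convolution on $\R^n$ with $r_j^{-n}\psi(\cdot/r_j)$, where $\psi$ is a Schwartz function whose moments all vanish. The kernel of $\Delta_0$ is also a Schwartz function. Taylor's formula therefore gives
\begin{equation}\label{eq:blocks}
\|\Delta_jw\|_\infty\le Cr_j^\beta\|w\|_{C^\beta},\qquad\beta\in\{\alpha,2+\alpha\},\quad j\ge0.
\end{equation}
Together with~\eqref{eq:finite}, this shows that
\[
V:=\sup_{j\ge0}r_j^{-2-\alpha}\en{\Delta_jv}_{r_j}<\infty.
\]

The quantity $\en{q}_r$ is the supremum of the Hilbert seminorms
\begin{equation}\label{eq:hilbert}
\left(\frac1{\mathbb P(\Gamma)}\,\E\left[\mathbf 1_\Gamma\int_\tau^{(\tau+r^2)\wedge T}|q(s,x)|^2\,ds\right]\right)^{1/2}
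\end{equation}
over $x$, $\tau$, and events $\Gamma\in\F_\tau$ of positive probability. It therefore satisfies Minkowski's inequality for sums and integrals, and it is invariant under spatial translations. In particular, convolution with an integrable kernel multiplies it by at most the $L^1$ norm of the kernel. Covering a time window by shorter ones gives
\begin{equation}\label{eq:windows}
\en{q}_r\le2\max\{1,r/r'\}\,\en{q}_{r'}.
\end{equation}

\begin{lemma}\label{lem:product}
For every $j\ge0$,
\[
\en{\Delta_j(\sigma:Dv+\gamma\cdot v)}_{r_j}\le Cr_j^{1+\alpha}V.
\]
\end{lemma}
\begin{proof}
Put $r:=r_j$. Write $\sigma:Dv+\gamma\cdot v=\theta:q$, where $\theta$ is as in~\eqref{eq:R} and $q$ is obtained by appending the row $v^\top$ to $Dv$. The multiplier $\chi(r_k\xi/2)$ fixes $\Delta_kv$, and the derivatives of order $l$ of its kernel have $L^1$ norm $C_lr_k^{-l}$. With~\eqref{eq:windows}, this gives
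\[
\en{D^l\Delta_kq}_r\le CV\max\{1,r/r_k\}\,r_k^{1+\alpha-l},\qquad l=0,1,2.
\]
Set $p:=\sum_{k\le j}\Delta_kq$. Summing geometric series, we find
\[
\en{q-p}_r\le CVr^{1+\alpha},\qquad
\en{p}_r+\en{Dp}_r\le CV,\qquad
\en{D^2p}_r\le CVr^{\alpha-1}.
\]
Since $\theta$ is bounded, the first inequality handles $\Delta_j(\theta:(q-p))$. If $j=0$, the second handles $\Delta_j(\theta:p)$.

Let $j\ge1$. Up to an affine function of $y$, the product $(\theta:p)(x+y)$ equals
\[
\begin{aligned}
&\theta(x):\bigl[p(x+y)-p(x)-Dp(x)y\bigr]+\bigl(D\theta(x)y\bigr):\bigl[p(x+y)-p(x)\bigr]\\
&\qquad+\bigl[\theta(x+y)-\theta(x)-D\theta(x)y\bigr]:p(x+y).
\end{aligned}
\]
For fixed $y$, Taylor's formula with integral remainder bounds the seminorm $\en{\cdot}_r$ of this field by $CV(r^{\alpha-1}|y|^2+|y|^2+|y|^{1+\alpha})$. The kernel of $\Delta_j$ annihilates affine functions. Integrating this bound against the absolute value of the kernel gives $\en{\Delta_j(\theta:p)}_r\le CVr^{1+\alpha}$.
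\end{proof}

\begin{proposition}\label{prop:v}
Under Assumption~\ref{ass:smooth}, $V\le CN$.
\end{proposition}
\begin{proof}
Fix $j$, $x$, and $\tau$, and put $r:=r_j$ and $\tau':=(\tau+r^2)\wedge T$. The real process $P_s:=\Delta_ju(s,x)$ satisfies
\[
dP_s=-(Q_s+S_s)\,ds+\Delta_jv(s,x)\cdot dW_s,
\]
where
\[
Q_s:=\Delta_j(a:D^2u+b\cdot Du+cu+f)(s,x),\qquad S_s:=\Delta_j(\sigma:Dv+\gamma\cdot v)(s,x).
\]
Proposition~\ref{prop:u} and~\eqref{eq:blocks} give $|P|\le Cr^{2+\alpha}N$ and $|Q|\le Cr^\alpha N$. By Cauchy--Schwarz and Lemma~\ref{lem:product}, $\E_\tau\int_\tau^{\tau'}|S_s|\,ds\le Cr^{2+\alpha}V$. It\^o's formula for $P^2$ now yields
\[
\E_\tau\int_\tau^{\tau'}|\Delta_jv(s,x)|^2\,ds
=\E_\tau\left[P_{\tau'}^2-P_\tau^2+2\int_\tau^{\tau'}P_s(Q_s+S_s)\,ds\right]
\le Cr^{4+2\alpha}N(N+V).
\]
Thus $V^2\le CN(N+V)$. Since $V$ is finite, $V\le CN$.
\end{proof}

\section{Schauder estimates for Sobolev strong solutions}\label{sec:closure}
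\begin{proof}[Proof of Theorems~\ref{thm:u} and~\ref{thm:v}]
Existence and uniqueness of $(u,v)$ are part of Lemma~\ref{lem:sobolev}. Convolve the coefficients and data in $x$ with a smooth probability density $\varrho_\epsilon$ supported in $\{|x|\le\epsilon\}$, and mark the results by a superscript $\epsilon$. Convolution does not increase H\"older norms. By Jensen's inequality,
\[
a^\epsilon-\tfrac12\sigma^\epsilon(\sigma^\epsilon)^\top\ge\varrho_\epsilon*A\ge\lambda I.
\]
The mollified equation therefore satisfies Assumption~\ref{ass:smooth} with the same $\lambda$ and $K$. By Propositions~\ref{prop:u} and~\ref{prop:v}, its solution obeys
\begin{equation}\label{eq:uniform}
\|u^\epsilon\|_{L^\infty_{\omega,t}C_x^{2+\alpha}}\le CN,\qquad
\sup_{j\ge0}r_j^{-2-\alpha}\en{\Delta_jv^\epsilon}_{r_j}\le CN,
\end{equation}
with $C$ independent of $\epsilon$.

The pair $(u^\epsilon-u,v^\epsilon-v)$ solves the equation with the mollified coefficients, terminal value $g^\epsilon-g$, and forcing
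\[
(a^\epsilon-a):D^2u+(\sigma^\epsilon-\sigma):Dv+(b^\epsilon-b)\cdot Du+(c^\epsilon-c)u+(\gamma^\epsilon-\gamma)\cdot v+f^\epsilon-f.
\]
The coefficients, $f$, $g$, and $Dg$ are approximated uniformly. Hence this forcing tends to zero in $L^2_{\omega,t,x}$, and $g^\epsilon\to g$ in $L^2_\omega H_x^1$. Estimate~\eqref{eq:sobolev} with $\nu=1$ and $t=0$ gives $(u^\epsilon,v^\epsilon)\to(u,v)$ in $L^2_{\omega,t,x}$.

Along a subsequence, $u^\epsilon(\omega,t)\to u(\omega,t)$ in $L^2(\T^n)$ for almost every $(\omega,t)$. Closed balls of $C^{2+\alpha}(\T^n)$ are closed in $L^2(\T^n)$ by the Arzel\`a--Ascoli theorem. The first bound in~\eqref{eq:uniform} thus passes to $u$, proving Theorem~\ref{thm:u}.

For fixed $j$ and $x$, we have $\Delta_jv^\epsilon(\cdot,x)\to\Delta_jv(\cdot,x)$ in $L^2_{\omega,t}$. Each seminorm~\eqref{eq:hilbert} converges, so the second bound in~\eqref{eq:uniform} passes to $v$. This proves Theorem~\ref{thm:v}.
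\end{proof}

\appendix
\section{Sobolev solvability on the torus}\label{app:sobolev}
We use the following theorem of Du and Meng~\cite[Proposition~3.2]{DuMeng2010}, which refines a result of Hu and Peng~\cite{HuPeng1991}. Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal L:\mathcal V\to\mathcal V^*$ and $\mathcal M:\mathcal H^m\to\mathcal V^*$ be predictable families of linear operators. Suppose that, for some $\kappa,\Lambda>0$ and all $(\omega,t)$ and $w\in\mathcal V$,
\begin{equation}\label{eq:coercive}
2\langle w,\mathcal Lw\rangle+\|\mathcal M^*w\|_{\mathcal H^m}^2\le-\kappa\|w\|_{\mathcal V}^2+\Lambda\|w\|_{\mathcal H}^2,
\qquad\|\mathcal Lw\|_{\mathcal V^*}\le\Lambda\|w\|_{\mathcal V}.
\end{equation}
Then, for predictable $f\in L^2_{\omega,t}\mathcal V^*$ and $\F_T$-measurable $g\in L^2_\omega\mathcal H$, the equation
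\[
-du=(\mathcal Lu+\mathcal Mv+f)\,dt-v\cdot dW_t,\qquad u(T)=g,
\]
has a unique predictable solution in $L^2_{\omega,t}(\mathcal V\times\mathcal H^m)$. The paths of $u$ are continuous in $\mathcal H$, and
\begin{equation}\label{eq:abstract}
\E\sup_{t\le T}\|u_t\|_{\mathcal H}^2+\E\int_0^T\bigl(\|u\|_{\mathcal V}^2+\|v\|_{\mathcal H^m}^2\bigr)dt
\le C_{\kappa,\Lambda}\,\E\left[\|g\|_{\mathcal H}^2+\int_0^T\|f\|_{\mathcal V^*}^2\,dt\right].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sobolev}]
Let $\Delta$ be the Laplacian and write $\|w\|_\nu:=\|(1-\Delta)^{\nu/2}w\|_{L^2}$. We take the triple $(H_x^{\nu+1},H_x^\nu,H_x^{\nu-1})$ and the operators
\[
\mathcal Lw:=a:D^2w+b\cdot Dw+cw,\qquad\mathcal Mz:=\sigma:Dz+\gamma\cdot z.
\]
The second condition in~\eqref{eq:coercive} is clear, so we check the first.

\smallskip\noindent\emph{Step 1: The case $\nu=1$.}
The pairing is $\langle w,\phi\rangle=\int(w-\Delta w)\phi$. For Lipschitz $\vartheta$ and $p,q\in H_x^1$, integration by parts and density give
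\begin{equation}\label{eq:swap}
\left|\int\vartheta\,(\partial_ip\,\partial_lq-\partial_lp\,\partial_iq)\right|
=\left|\int q\,(\partial_i\vartheta\,\partial_lp-\partial_l\vartheta\,\partial_ip)\right|
\le2\|D\vartheta\|_\infty\|p\|_1\|q\|_0.
\end{equation}
Apply this with $(\vartheta,p,q)=(\sigma^{ik},z^k,\partial_lw)$. Since multiplication by $\gamma$ is bounded on $H_x^1$, we get
\[
\left|\langle w,\mathcal Mz\rangle+\int\sigma^{ik}\partial_{il}w\,\partial_lz^k\right|\le C\|w\|_1\|z\|_1,
\qquad\text{so}\qquad
\|\mathcal M^*w\|_1\le\|\sigma^\top D^2w\|_0+C\|w\|_1.
\]
The mollification $a^\epsilon$ satisfies $\|a-a^\epsilon\|_\infty\le C\epsilon^\alpha$ and $\|Da^\epsilon\|_\infty\le C_\epsilon$. Applying~\eqref{eq:swap} with $(\vartheta,p,q)=((a^\epsilon)^{ij},\partial_jw,\partial_lw)$ gives
\[
\langle w,\mathcal Lw\rangle\le-\int a^{ij}\partial_{il}w\,\partial_{jl}w+C\epsilon^\alpha\|w\|_2^2+C_\epsilon\|w\|_1\|w\|_2.
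\]
Consequently,
\[
2\langle w,\mathcal Lw\rangle+\|\mathcal M^*w\|_1^2
\le-2\int A^{ij}\partial_{il}w\,\partial_{jl}w+C\epsilon^\alpha\|w\|_2^2+C_\epsilon\|w\|_1\|w\|_2.
\]
We have $A\ge\lambda I$ and $\|D^2w\|_0^2\ge\|w\|_2^2-2\|w\|_1^2$. A small $\epsilon$ and Young's inequality now give~\eqref{eq:coercive} with $\kappa=\lambda$ and $\Lambda=C$. For this triple, the abstract solutions are exactly the Sobolev strong solutions.

\smallskip\noindent\emph{Step 2: Odd $\nu$ and smooth coefficients.}
The differential operator $J:=(1-\Delta)^{(\nu-1)/2}$ maps the triple of index $\nu$ isometrically onto the triple of index $1$. The commutators $[J,\mathcal L]$ and $[J,\mathcal M]$ have orders at most $\nu$ and $\nu-1$. Hence $J\mathcal LJ^{-1}-\mathcal L$ is bounded from $H_x^1$ to $L_x^2$, and $J\mathcal MJ^{-1}-\mathcal M$ is bounded from $(H_x^1)^m$ to $H_x^1$. These perturbations add at most a constant times $\|w\|_1\|w\|_2$ to the left-hand side of the inequality in Step~1, so~\eqref{eq:coercive} still holds. By uniqueness, the solution obtained is the one from Step~1.

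\smallskip\noindent\emph{Step 3: The conditional estimate.}
Let $\Gamma\in\F_t$. On $[t,T]$, the pair $\mathbf 1_\Gamma(u,v)$ solves the equation with data $\mathbf 1_\Gamma(f,g)$. Extend it to $[0,t]$ by solving with zero forcing and terminal value $\mathbf 1_\Gamma u_t$. Applied to this extension, \eqref{eq:abstract} gives~\eqref{eq:sobolev} integrated over $\Gamma$. Since $\Gamma$ is arbitrary, \eqref{eq:sobolev} follows.
\end{proof}

\end{document}
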